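\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\NN{\mathbb{N}}
\def\I{\mathcal{I}}
\def\Cyc{\mathrm{Cyc}}
\def\cyc{\mathrm{cyc}}
\def\lb{[\![}
\def\rb{]\!]}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Prescribed Factorizations of Ideals\\ in the Natural Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Hyde, Laurens, Piermarini, and Simons showed that an ideal of the semiring $\NN$ can have irreducible factorizations of different lengths, even up to similarity. We prove that every nonempty finite multiset of integers greater than one is the full multiset of factorization lengths of a numerical semigroup and of its similarity class. We also prove that every countable reduced Krull monoid is a divisor-closed submonoid of the monoid of similarity classes, and that the factorization sets of similarity classes are exactly those occurring in Krull monoids. The proofs rest on an explicit embedding of the similarity classes in a free commutative monoid with the same group of fractions.
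\end{abstract}

\maketitle

\section{Introduction}

In the ring of integers of a number field, the class group limits how badly unique factorization can fail. For instance, the two factorizations
\[
    3\cdot 3 = (2+\sqrt{-5})(2-\sqrt{-5})
\]
in $\ZZ[\sqrt{-5}]$ are forced to have the same length, because the class number is two. Once unique factorization is known to fail in a new setting, the next task is to find out which restrictions of this kind remain.

Our setting is the monoid $\I$ of nonzero ideals of the semiring $\NN=\{0,1,2,\ldots\}$. An ideal of $\NN$ is an additive submonoid, and the product $AB$ is the ideal generated by all $ab$ with $a\in A$ and $b\in B$. The ideals with greatest common divisor $1$ are the \emph{numerical semigroups}. The monoid $\I$ is not cancellative. Two ideals are \emph{similar}, written $A\sim B$, if $AC=BC$ for some $C\in\I$, and the similarity classes $[A]$ form a cancellative monoid $[\I]$.

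Chen, Hyde, Laurens, Piermarini, and Simons \cite[Thm.~1.2]{CHLPS} proved that factorization into irreducibles in $[\I]$ is not unique, and neither is the number of factors. For each $k\geq 2$ they exhibit a class with one factorization of length $2$ and another of length $k+1$. They leave open the analysis of the multiplicative relations among numerical semigroups \cite[\S3.1]{CHLPS}, and they ask whether their examples can be resolved in an extension or refinement of $[\I]$ \cite[\S3.4]{CHLPS}.

\begin{question}
\label{q: main}
    Which failures of unique factorization occur among the ideals of $\NN$?
\end{question}

\subsection{Results}

Every element of $\I$ or $[\I]$ has at least one factorization into irreducibles, and only finitely many (Corollary~\ref{cor: consequences}). Unless the element is trivial or irreducible, each of them has length at least two. Our first result says that there is no other restriction on the lengths, even when they are counted with multiplicity.

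\begin{theorem}
\label{thm: lengths intro}
    Let $n\geq 1$ and let $k_1,\ldots,k_n\geq 2$ be integers, not necessarily distinct. There is a numerical semigroup $A$ such that
    \begin{enumerate}
        \item $A$ has exactly $n$ factorizations into irreducibles in $\I$, of lengths $k_1,\ldots,k_n$, and
        \item $[A]$ has exactly $n$ factorizations into irreducibles in $[\I]$, namely the images of these.
    \end{enumerate}
\end{theorem}

This is proved as Corollary~\ref{cor: lengths}. It is a special case of Theorem~\ref{thm: graph}, which attaches to any finite graph an explicit numerical semigroup whose factorizations are indexed by the maximal independent sets.

For similarity classes we can prescribe much more than lengths. The \emph{factorization set} of an element is the set of exponent vectors of all its factorizations. A submonoid is \emph{divisor-closed} if it contains all divisors of its elements, so that these elements factor in the submonoid exactly as they do in the ambient monoid. \emph{Krull monoids} are recalled in Section~\ref{sec: monoids}; the basic example is the monoid of nonzero principal ideals of an integrally closed Noetherian domain. The next theorem answers Question~\ref{q: main} for $[\I]$.

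\begin{theorem}
\label{thm: universal intro}
    The monoid $[\I]$ has the following properties.
    \begin{enumerate}
        \item Every countable reduced Krull monoid is isomorphic to a divisor-closed submonoid of $[\I]$.
        \item A finitely generated monoid is isomorphic to a divisor-closed submonoid of $[\I]$ if and only if it is a reduced Krull monoid.
        \item The factorization sets of elements of $[\I]$ are precisely the factorization sets of elements of reduced Krull monoids.
    \end{enumerate}
\end{theorem}

See Theorems~\ref{thm: universal} and~\ref{thm: classification}. Countability cannot be dropped from (1), since $[\I]$ is countable. In particular, for every number field the monoid of nonzero algebraic integers modulo units appears inside $[\I]$, with no factorization gained or lost.

Both theorems come from a description of $[\I]$ in coordinates. Let $\Cyc$ be the free abelian group with a basis element $(p)$ for each prime $p$, and a basis element $(p,r)$ for each prime $p$ and each rational $r>1$ which is not a perfect power and has denominator divisible by $p$. Let $\Cyc^+$ be the free commutative monoid on the same basis.

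\begin{theorem}
\label{thm: cycles intro}
    There is an injective homomorphism $\cyc:[\I]\to\Cyc^+$ which identifies the group of fractions of $[\I]$ with $\Cyc$. Its image is cut out by the explicit homogeneous linear inequalities \eqref{eqn: criterion}.
\end{theorem}

This is proved as Proposition~\ref{prop: cycle}, Theorem~\ref{thm: image}, and Proposition~\ref{prop: group}. Thus unique factorization is restored by adjoining suitable quotients of similarity classes, which answers the question of \cite[\S3.4]{CHLPS} affirmatively. Unlike the passage from algebraic integers to ideals, this extension creates new divisibilities between old elements. That is unavoidable, because $[\I]$ is not itself a Krull monoid (Proposition~\ref{prop: not Krull}).

Finally, all three parts of Theorem~\ref{thm: universal intro} become false if $[\I]$ is replaced by $\I$ (Proposition~\ref{prop: cube}). We do not determine all factorization sets in $\I$.

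\subsection{Motivation}

Theorem~\ref{thm: lengths intro} belongs to a line of realization theorems in factorization theory. Kainrath \cite{Kai} proved that every nonempty finite set of integers greater than one is a set of lengths in any Krull monoid with infinite class group and prime divisors in all classes. Frisch \cite{Fri} realized every such multiset in the ring of integer-valued polynomials, and our statement is modeled on hers. Monoids of ideals of polynomial rings, which like $\I$ are not cancellative, were studied by Geroldinger and Khadam \cite{GK}, and Bogdanovic and Cossu \cite{BC} realize all finite intervals of integers greater than one as sets of lengths of monomial ideals. Lengths have also been studied for additive factorizations inside a numerical semigroup \cite{GS} and for decompositions of a numerical semigroup as an intersection \cite{GO}; these are different operations from the one considered here.

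The model for Theorem~\ref{thm: cycles intro} is Zariski's unique factorization of integrally closed ideals in dimension two \cite{Zar}. For monomial ideals this amounts to cutting a Newton polygon into primitive edges. Lewis \cite{Lew} studies the group of fractions of integrally closed monomial ideals in more variables by means of Newton polyhedra. We apply the classical edge decomposition to the Newton polygons of \cite{CHLPS}, of which an ideal of $\NN$ has one for each prime. We rely on the theorem of \cite{CHLPS} that these polygons determine the similarity class. We also borrow from \cite[Thm.~3.15]{CHLPS} the device of a large generator which can be attached to either of two factors.

\section{Factorization in Monoids}
\label{sec: monoids}

All monoids are commutative. A monoid is \textbf{reduced} if its only unit is the identity. An element of a reduced monoid is \textbf{irreducible} if it is neither the identity nor a product of two non-identity elements. A \textbf{factorization} is an expression as an unordered product of irreducibles, and its \textbf{length} is the number of factors. We write $\lb a\rb$ for the divisor-closed submonoid consisting of the divisors of powers of $a$.

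\begin{definition}
    Suppose that $a$ has finitely many factorizations, and let $u_1,\ldots,u_s$ be the distinct irreducibles appearing in them. The \textbf{factorization set} of $a$ is
    \[
        \{z\in\NN^s : a=u_1^{z_1}\cdots u_s^{z_s}\},
    \]
    considered up to permutation of the coordinates.
\end{definition}

\subsection{Krull Monoids}

Let $\NN^{(I)}\subseteq\ZZ^{(I)}\subseteq\QQ^{(I)}$ denote the sets of finitely supported vectors indexed by $I$.

\begin{definition}
    A \textbf{reduced Krull monoid} is a monoid isomorphic to $L\cap\NN^{(I)}$ for some set $I$ and some subgroup $L\subseteq\ZZ^{(I)}$.
\end{definition}

Equivalently, it is a reduced cancellative monoid with a homomorphism $f$ to a free commutative monoid such that $f(a)\mid f(b)$ implies $a\mid b$ \cite[Thm.~2.4.8]{GHK}. The following facts are standard.

\begin{lemma}
\label{lemma: Krull facts}
    \leavevmode
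    \begin{enumerate}
        \item If $x_1,\ldots,x_t\in\NN^{(I)}$, then $\ZZ^{(I)}\cap\sum_i\QQ_{\geq0}\,x_i$ is a reduced Krull monoid.
        \item If $a$ belongs to a reduced Krull monoid, then $\lb a\rb$ is a finitely generated reduced Krull monoid.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1) Let $W$ be the $\QQ$-span of the $x_i$. The cone they generate is defined in $W$ by finitely many inequalities $f_1,\ldots,f_s\geq 0$ with integer coefficients. We may include among the $f_j$ all coordinates which do not vanish on $W$. Then $(f_1,\ldots,f_s)$ maps $W\cap\ZZ^{(I)}$ isomorphically onto a subgroup $L\subseteq\ZZ^s$, and maps our monoid onto $L\cap\NN^s$.

    (2) Divisibility in $L\cap\NN^{(I)}$ is the coordinatewise order. Hence $\lb a\rb=L\cap\NN^S$, where $S$ is the support of $a$. This monoid is generated by its minimal nonzero elements, which are finite in number by Dickson's lemma.
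\end{proof}

\subsection{Reduction to One Equation}

A finitely generated reduced Krull monoid is isomorphic to the monoid of nonnegative solutions of a system of homogeneous linear Diophantine equations (see \cite{CKO} and \cite[Thm.~2.7.14]{GHK}). We need a countable version, with the whole system packed into one multiplicative equation.

\begin{proposition}
\label{prop: one equation}
    Let $K$ be a countable reduced Krull monoid and let $Q$ be an infinite set of primes. There are a countable set $J$ and positive integers $a_j,b_j$ for $j\in J$, with all prime factors in $Q$, such that
    \[
        K\cong\Big\{x\in\NN^{(J)} : \prod_j a_j^{x_j}=\prod_j b_j^{x_j}\Big\}.
    \]
\end{proposition}

\begin{proof}
    Write $K=L\cap\NN^{(I)}$. After discarding the coordinates which vanish on $K$, we may assume $I$ is countable. Subgroups of free abelian groups are free, so there is an isomorphism $\beta:\ZZ^{(S)}\to L$ with $S$ countable. Extend $\beta^{-1}$ to a linear map $\QQ^{(I)}\to\QQ^{(S)}$. Its matrix $(c_{si})$ has finitely many nonzero entries in each column, and so does the integer matrix $P:=(\lceil|c_{si}|\rceil)$. For $x\in K$, both $Px$ and $Px+\beta^{-1}(x)$ belong to $\NN^{(S)}$.

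    Let $J:=I\sqcup S\sqcup S$ and define
    \[
        T:\ZZ^{(J)}\to\ZZ^{(S)}\oplus\ZZ^{(I)},\qquad T(x,y,z):=\big(y-Px,\ x-\beta(z-y)\big).
    \]
    Then $x\mapsto(x,Px,Px+\beta^{-1}(x))$ is an isomorphism from $K$ to $\ker T\cap\NN^{(J)}$, with inverse the first projection. Embed the target of $T$ in the multiplicative group $\QQ_{>0}$ by sending its basis to distinct primes of $Q$. It remains to write the image under $T$ of the $j$th basis vector as $a_j/b_j$ in lowest terms.
\end{proof}

\section{Cycles of Ideals in $\NN$}
\label{sec: cycles}

In this section we prove Theorem~\ref{thm: cycles intro}. Every $A\in\I$ is finitely generated and has finite complement in $\gcd(A)\NN$. The \textbf{multiplicity} $m_0(A)$ is the least positive element of $A$. It is multiplicative in $A$, and it equals $1$ only for $A=\NN$.

\subsection{Support Functions}

For a prime $p$, a real number $u\geq0$, a rational $x>0$, and $A\in\I$, let
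\[
    w_{p,u}(x):=\log x+u\,v_p(x),\qquad \varphi_{p,u}(A):=\min_{a\in A\setminus\{0\}}w_{p,u}(a).
\]
If $a$ is a sum of positive generators of $A$, then some summand $g$ has $g\leq a$ and $v_p(g)\leq v_p(a)$. So the minimum may be computed on any set of positive generators, and consequently
\begin{equation}
\label{eqn: additive}
    \varphi_{p,u}(AB)=\varphi_{p,u}(A)+\varphi_{p,u}(B).
\end{equation}
In the notation of \cite{CHLPS} we have $\varphi_{p,u}=\log\Phi_{p,e^u}$; this is the support function of the $p$th Newton polygon.

\begin{theorem}[{\cite{CHLPS}}]
\label{thm: CHLPS}
    Two ideals $A,B\in\I$ are similar if and only if $\varphi_{p,u}(A)=\varphi_{p,u}(B)$ for all primes $p$ and all $u\geq0$.
\end{theorem}

Necessity is immediate from \eqref{eqn: additive}. Sufficiency combines \cite[Prop.~1.5]{CHLPS}, by which ideals with the same integral closure are similar, with \cite[Thm.~1.6]{CHLPS}, by which a positive integer $a$ is integral over $A$ exactly when $w_{p,u}(a)\geq\varphi_{p,u}(A)$ for all $p$ and $u$.

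\subsection{Segments and Corners}

\begin{definition}
    A \textbf{segment} over a prime $p$ is a pair $(p,r)$, where $r>1$ is rational, $v_p(r)<0$, and $r$ is not a perfect power in $\QQ$. Its \textbf{slope} is $\sigma(p,r):=(\log r)/|v_p(r)|>0$. A \textbf{cycle} is an element of $\Cyc$, that is, a finite sum
    \[
        D=\sum_p n_p\,(p)+\sum_{(p,r)}n_{p,r}\,(p,r)
    \]
    with integer coefficients. It is \textbf{effective} if all the coefficients are nonnegative.
\end{definition}

Distinct segments over $p$ have distinct slopes. Indeed, equal slopes give a relation $r^k=s^l$ with $k,l\geq1$ between primitive elements of the free abelian group $\QQ_{>0}$, and hence $r=s$.

For an effective cycle $D$, a prime $p$, and $u\geq0$, define
\[
    m_0(D):=\prod_p p^{\,n_p+\sum_r n_{p,r}|v_p(r)|},\qquad
    c_{p,u}(D):=m_0(D)\prod_{r\,:\,\sigma(p,r)\leq u}r^{n_{p,r}}.
\]
We call the rational numbers $c_{p,u}(D)$ the \textbf{$p$-corners} of $D$. They are obtained by starting at $m_0(D)$ and multiplying in the segments over $p$ in order of slope. Every $p$-corner $c$ satisfies $c\geq m_0(D)$ and $v_p(c)\geq 0$. A \textbf{corner} is a $p$-corner for some $p$; there are finitely many.

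Let $\varphi_{p,u}(D):=w_{p,u}(c_{p,u}(D))$. Since $w_{p,u}(r)=|v_p(r)|(\sigma(p,r)-u)$, we have
\begin{equation}
\label{eqn: phi of cycle}
    \varphi_{p,u}(D)=w_{p,u}(m_0(D))+\sum_r n_{p,r}\min\{0,w_{p,u}(r)\}.
\end{equation}
This expression is additive in $D$. As a function of $u$ it is piecewise linear. Its derivative drops by $n_{p,r}|v_p(r)|$ at $u=\sigma(p,r)$ and is eventually equal to $n_p$. Therefore the numbers $\varphi_{p,u}(D)$ determine $D$.

\begin{proposition}
\label{prop: cycle}
    For each $A\in\I$ there is a unique effective cycle $D=\cyc(A)$ such that $\varphi_{p,u}(D)=\varphi_{p,u}(A)$ for all $p$ and $u$. Moreover,
    \begin{enumerate}
        \item $m_0(D)=m_0(A)$, $n_p=v_p(\gcd(A))$, and every corner of $D$ belongs to $A$,
        \item $\cyc(AB)=\cyc(A)+\cyc(B)$, and
        \item $\cyc(A)=\cyc(B)$ if and only if $A\sim B$.
    \end{enumerate}
\end{proposition}

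\begin{proof}
    Fix $p$. The function $u\mapsto\varphi_{p,u}(A)$ is a minimum of finitely many affine functions $w_{p,u}(a)$. Hence there are $0=u_0<u_1<\cdots<u_k<u_{k+1}=\infty$ and $a_0,\ldots,a_k\in A$ with $v_p(a_0)>\cdots>v_p(a_k)$ such that
    \[
        \varphi_{p,u}(A)=w_{p,u}(a_i)\quad\text{for }u_i\leq u<u_{i+1}.
    \]
    Taking $u=0$ gives $a_0=m_0(A)$, so $k=0$ unless $p\mid m_0(A)$. Letting $u\to\infty$ gives $v_p(a_k)=v_p(\gcd(A))$. For $1\leq i\leq k$, continuity at $u_i$ says that $w_{p,u_i}(a_i/a_{i-1})=0$. Thus $a_i/a_{i-1}>1$, and we may write $a_i/a_{i-1}=r_i^{e_i}$ with $e_i\geq1$ and $(p,r_i)$ a segment of slope $u_i$.

    Let $D$ be the sum over all $p$ of the cycles $v_p(a_k)\,(p)+\sum_i e_i\,(p,r_i)$. Telescoping the valuations gives $m_0(D)=m_0(A)$. Then $c_{p,u}(D)=a_i$ for $u_i\leq u<u_{i+1}$, which proves existence and (1). Uniqueness was noted above. Now (2) follows from \eqref{eqn: additive}, and (3) follows from Theorem~\ref{thm: CHLPS}.
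\end{proof}

\begin{example}
    Let $k\geq2$, $A:=\langle2,3\rangle$, and $B:=\langle2,3^k\rangle$, and let $d\in A^kB$ be an odd prime, so that $d>3^{2k}$. The factorizations of lengths $k+1$ and $2$ in \cite[Thm.~3.15]{CHLPS} are
    \[
        A^k\cdot(2B+\langle d\rangle)=B\cdot(2A^k+\langle d\rangle).
    \]
    In terms of the segments $\alpha:=(2,3/2)$, $\beta:=(2,3^k/2)$, and $\gamma:=(2,d/(2\cdot3^k))$, this relation reads $k\alpha+(\beta+\gamma)=\beta+(k\alpha+\gamma)$. The two sides are different groupings of one factorization in $\Cyc^+$.
\end{example}

\subsection{Realizable Cycles}

We call a cycle \textbf{realizable} if it equals $\cyc(A)$ for some $A\in\I$.

\begin{theorem}
\label{thm: image}
    An effective cycle $D$ is realizable if and only if
    \begin{equation}
    \label{eqn: criterion}
        w_{q,u}(c_{p,t}(D))\geq\varphi_{q,u}(D)\quad\text{for all primes $p\neq q$ and all $t,u\geq0$.}
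    \end{equation}
    In that case the corners of $D$ are integers and generate an ideal with cycle $D$.
\end{theorem}

\begin{proof}
    If $D=\cyc(A)$, then the corners belong to $A$, and \eqref{eqn: criterion} follows from the definition of $\varphi_{q,u}(A)$.

    Conversely, assume \eqref{eqn: criterion}. The same inequality holds for $p=q$ by \eqref{eqn: phi of cycle}. So $w_{q,u}(c)\geq\varphi_{q,u}(D)$ for every corner $c$ and all $q,u$. Dividing by $u$ and letting $u\to\infty$ gives $v_q(c)\geq n_q\geq0$, so $c$ is an integer. If $A$ is the ideal generated by the corners, then $\varphi_{q,u}(A)=\min_c w_{q,u}(c)=\varphi_{q,u}(D)$, the minimum being attained at $c_{q,u}(D)$. Hence $\cyc(A)=D$.
\end{proof}

For fixed $p,q,t,u$, both sides of \eqref{eqn: criterion} are linear in the coefficients of $D$. If $q\nmid m_0(D)$, the right side is $\log m_0(D)$, and the inequality holds as soon as the corner has nonnegative $q$-adic valuation.

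\begin{corollary}
\label{cor: consequences}
    \leavevmode
    \begin{enumerate}
        \item If $D\in\Cyc$ and $kD$ is realizable for some $k\geq1$, then $D$ is realizable.
        \item An effective sum of segments over a single prime is realizable if and only if its corners are integers.
        \item Every element of $\I$ or $[\I]$ has finitely many divisors, and a finite, nonzero number of factorizations.
    \end{enumerate}
\end{corollary}

\begin{proof}
    Parts (1) and (2) follow from the two preceding observations. For (3), an effective cycle has finitely many effective summands, so a class has finitely many divisors. Each class contains finitely many ideals, because they all contain the ideal generated by the corners and have the same greatest common divisor as that ideal. So an ideal also has finitely many divisors. Finally, multiplicativity of $m_0$ shows that factorizations of $A$ and $[A]$ exist and have length at most $\log_2m_0(A)$.
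\end{proof}

\begin{proposition}
\label{prop: group}
    The realizable cycles generate the group $\Cyc$.
\end{proposition}

\begin{proof}
    We have $(p)=\cyc(\langle p\rangle)$. Given a segment $(p,r)$, write $r=a/(p^kb)$ with $a,b$ positive integers prime to $p$. Let $\ell\nmid pb$ be a large prime, choose $j$ with $p^j<b\ell<p^{j+1}$, and let $s:=b\ell/p^j$. For $\ell$ large enough, $(p,s)$ is a segment with
    \[
        \sigma(p,s)<\frac{\log p}{j}<\sigma(p,r).
    \]
    The corners of $(p,s)$ are $p^j$ and $b\ell$, and those of $(p,s)+(p,r)$ are $p^{j+k}$, $p^kb\ell$, and $a\ell$. Both cycles are realizable by Corollary~\ref{cor: consequences}(2), and their difference is $(p,r)$.
\end{proof}

\section{Factorization of Similarity Classes}
\label{sec: classes}

Throughout this section we identify $[\I]$ with the additive monoid of realizable cycles. The realizable cycles supported on a given set of segments form a divisor-closed submonoid. If a homomorphism maps such a submonoid to a reduced monoid, then the preimage of the identity is again divisor-closed in $[\I]$. All of our submonoids arise in this way.

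\subsection{Universality}

\begin{theorem}
\label{thm: universal}
    Let $K$ be a countable reduced Krull monoid and let $p$ be a prime. Then $K$ is isomorphic to a divisor-closed submonoid of $[\I]$ consisting of classes of numerical semigroups whose multiplicities are powers of $p$.
\end{theorem}

\begin{proof}
    Split the primes other than $p$ into two infinite sets $Q$ and $Q'$, and take $J,a_j,b_j$ from Proposition~\ref{prop: one equation}. Since $J$ is countable, we may choose primes $\ell_j,\ell_j'\in Q'$ for $j\in J$, all distinct, with $\ell_j>p$ and $\ell_j'>p^2\ell_jb_j$. Let
    \[
        r_j:=\frac{\ell_ja_j}{p^{k_j}},\qquad s_j:=\frac{\ell_j'}{p\,\ell_jb_j},
    \]
    where $k_j\geq1$ is chosen so that $1<r_j<p$. Note that $s_j>p$. The valuations at the primes $\ell_j$ and $\ell_j'$ show that these numbers are distinct and are not perfect powers. So they define distinct segments over $p$, and
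    \begin{equation}
    \label{eqn: slopes}
        \sigma(p,r_i)<\log p<\sigma(p,s_j)\quad\text{for all }i,j\in J.
    \end{equation}
    For $x,y\in\NN^{(J)}$ define
    \[
        D(x,y):=\sum_j x_j\,(p,r_j)+\sum_j y_j\,(p,s_j),\qquad
        \delta(x,y):=\prod_j\frac{(\ell_ja_j)^{x_j}}{(\ell_jb_j)^{y_j}}.
    \]

    We claim that $D(x,y)$ is realizable if and only if $\delta(x,y)$ is an integer. Let $q$ be a prime. If $q$ is $p$ or one of the $\ell_j'$, then every corner has nonnegative $q$-adic valuation and $v_q(\delta(x,y))=0$. For any other $q$ we have $v_q(r_j)\geq0\geq v_q(s_j)$ for all $j$. By \eqref{eqn: slopes}, the $q$-adic valuations of the successive corners start at $0$, weakly increase, and then weakly decrease to $v_q(\delta(x,y))$. They are all nonnegative if and only if the last one is. The claim now follows from Corollary~\ref{cor: consequences}(2).

    Thus $\delta$ is a homomorphism from the monoid of realizable cycles $D(x,y)$ to the multiplicative monoid of positive integers. The cycles with $\delta(x,y)=1$ are all realizable, and they form a divisor-closed submonoid of $[\I]$. Since $v_{\ell_j}(\delta(x,y))=x_j-y_j$, we have
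    \[
        \delta(x,y)=1\iff x=y\ \text{ and }\ \prod_ja_j^{x_j}=\prod_jb_j^{x_j}.
    \]
    Hence this submonoid is isomorphic to $K$. By Proposition~\ref{prop: cycle}(1), an ideal with cycle $D(x,y)$ has greatest common divisor $1$ and multiplicity a power of $p$.
\end{proof}

\begin{example}
    By Corollary~\ref{cor: consequences}(2), the effective cycle $x_1(2,3/2)+x_2(2,15/2)+y(2,137/18)$ is realizable if and only if $x_1+x_2\geq2y$. The divisor-closed submonoid on which equality holds has three irreducibles, the classes of
    \[
        A:=\langle8,12,90,685\rangle,\qquad B:=\langle8,12,18,137\rangle,\qquad C:=\langle8,60,450,3425\rangle.
    \]
    They correspond to $(x_1,x_2,y)=(1,1,1)$, $(2,0,1)$, and $(0,2,1)$. Hence $[A]^2=[B][C]$ has exactly two factorizations, like the element $9$ of $\ZZ[\sqrt{-5}]$.
\end{example}

\begin{theorem}
\label{thm: classification}
    Up to isomorphism, the finitely generated divisor-closed submonoids of $[\I]$ are the finitely generated reduced Krull monoids. The factorization sets occurring in $[\I]$ are exactly those occurring in reduced Krull monoids.
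\end{theorem}

\begin{proof}
    By Theorem~\ref{thm: universal}, every finitely generated reduced Krull monoid occurs. By Lemma~\ref{lemma: Krull facts}(2), so does the factorization set of any element of a reduced Krull monoid.

    For the converses, let $D_1,\ldots,D_t\in[\I]$ and set $K:=\Cyc\cap\sum_i\QQ_{\geq0}D_i$. This is a reduced Krull monoid by Lemma~\ref{lemma: Krull facts}(1). Every $D\in K$ has a positive multiple $kD$ in the monoid generated by the $D_i$. Corollary~\ref{cor: consequences}(1) gives $K\subseteq[\I]$, and in particular $D$ divides $kD$ in $[\I]$. So if the $D_i$ generate a divisor-closed submonoid, that submonoid is $K$.

    If instead $D_1,\ldots,D_t$ are all the divisors of a given class, then every decomposition in $[\I]$ of that class, or of one of its divisors, takes place inside $K$. The class therefore has the same factorizations in $K$ as in $[\I]$.
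\end{proof}

\subsection{Failure of the Krull Property}

Although each element of $[\I]$ factors as it would in some Krull monoid, the inequalities \eqref{eqn: criterion} have irrational coefficients. This becomes visible when segments over two primes interact.

\begin{proposition}
\label{prop: not Krull}
    No homomorphism from $[\I]$ to a reduced Krull monoid sends every irreducible to an irreducible. In particular, $[\I]$ is not a Krull monoid.
\end{proposition}

\begin{proof}
    For $x,y,z\in\NN$ let $D:=x(2,11/6)+y(3,5/3)+z(3,7/3)$. Its last $2$-corner is $c:=11^x3^{y+z-x}$, so $y+z-x\geq0$ whenever $D$ is realizable. Hence the realizable $D$ with $x=y+z$ form a divisor-closed submonoid $K$.

    Suppose $x=y+z$. All corners are then integers. The $3$-corners have the same $2$-adic valuation as $m_0(D)$ and are at least as large, so they satisfy \eqref{eqn: criterion}. The only remaining condition is that
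    \[
        w_{3,u}(c)-\varphi_{3,u}(D)=x\big(\log\tfrac{11}{6}-u\big)-y\min\big\{0,\log\tfrac53-u\big\}-z\min\big\{0,\log\tfrac73-u\big\}
    \]
    be nonnegative for all $u\geq0$. This function is weakly decreasing and eventually equals $y\log\frac{11}{10}-z\log\frac{14}{11}$. Therefore
    \[
        K\cong\{(y,z)\in\NN^2 : z\leq\theta y\},\qquad\theta:=\frac{\log(11/10)}{\log(14/11)}.
    \]
    The number $\theta$ is irrational, so the supremum of $z/y$ on $K\setminus\{0\}$ is not attained. Hence $K$ is not finitely generated, and it has infinitely many irreducibles. The point $(3,1)$ is interior to the cone, so $K=\lb(3,1)\rb$.

    Suppose that a homomorphism as in the statement exists, with target $L\cap\NN^{(I)}$. By Lemma~\ref{lemma: Krull facts}(2) it takes finitely many values on the irreducibles of $K$. Since $K$ generates $\ZZ^2$, composing with the sum of coordinates gives a linear form $f(y,z)$ with integer coefficients which is positive on $K\setminus\{0\}$ and bounded on the irreducibles of $K$. Then $f(1,0)>0$ and $f(1,\theta)\geq0$, and the second inequality is strict because $\theta$ is irrational. So only finitely many points of $K$ have $f$ below any given bound, a contradiction.
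\end{proof}

\section{Factorization of Numerical Semigroups}
\label{sec: ideals}

We now return to $\I$. The results of Section~\ref{sec: classes} do not lift automatically. A relation between classes need not hold between given representatives, and an irreducible ideal may have a reducible class. We first show that there is a real obstruction, and then construct numerical semigroups which avoid it.

\subsection{Cubes}

\begin{proposition}
\label{prop: cube}
    If $A\in\I$ is not principal, then $A^3=AB$ for some ideal $B\neq A^2$. Consequently the factorization set $\{(3,0,0),(0,1,1)\}$, which occurs in a finitely generated reduced Krull monoid, does not occur in $\I$.
\end{proposition}

\begin{proof}
    Let $a_1<a_2<\cdots<a_n$ be the minimal generators of $A$ and let $B:=\langle a_ia_j : \{i,j\}\neq\{1,2\}\rangle$. Among any three indices, either two are equal or one exceeds $2$, so $AB=A^3$. The only listed generator of $B$ which is at most $a_1a_2$ is $a_1^2$, and $a_1\nmid a_2$. Hence $a_1a_2\notin B$.

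    The stated set is the factorization set of $(3,3)$ in $\{(x,y)\in\NN^2:x\equiv y\bmod3\}$. Suppose it were the factorization set of $A^3$, with $A\in\I$ irreducible. Divisors of principal ideals are principal by Proposition~\ref{prop: cycle}, so principal ideals factor uniquely and $A$ is not principal. Factoring $B$ now gives a second factorization of $A^3$ involving $A$, a contradiction.
\end{proof}

\subsection{The Semigroup of a Graph}

Fix a finite simple graph with vertex set $V$ and edge set $E$, and let $V^*:=V\sqcup\{*\}$. The new point $*$ lies on no edge. We call $X\subseteq V^*$ \textbf{admissible} if either $*\notin X$ or $X$ meets every edge. Unions of admissible sets are admissible.

Choose primes $p_e$ for $e\in E$, primes $q_{i,e}$ for $i\in e\in E$, and primes $\ell_i$ for $i\in V^*$, all distinct. For $X\subseteq V^*$ let
\[
    d_X:=\prod_{i\in X}\Big(\ell_i\prod_{e\ni i}p_eq_{i,e}\Big),\qquad d:=d_{V^*},\qquad N:=d^2+1.
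\]
Define the rational numbers
\begin{align*}
    t_{i,e}&:=\frac{N^2}{p_eq_{i,e}}\quad(i\in e\in E), &
    y_e&:=t_{i,e}\,t_{j,e}\quad(e=\{i,j\}\in E),\\
    z_i&:=\frac{N^3}{\ell_i\prod_{e\ni i}q_{i,e}}\quad(i\in V), &
    z_*&:=\frac{N^3}{\ell_*\prod_{e\in E}p_e}.
\end{align*}
All the denominators divide $d$, which is prime to $N$. Hence
\[
    1<\frac{N^2}{d}\leq t_{i,e}\leq N^2<\frac{N^3}{d}\leq z_j\leq N^3<\frac{N^4}{d}\leq y_f\leq N^4
\]
for all choices of the indices. For admissible $X$ let
\[
    G_X:=\{t_{i,e}:i\in X,\ e\ni i\}\cup\{z_i:i\in X\}\cup\{y_e:e\subseteq X\}.
\]
The least common denominator of $G_X$ is $d_X$. Here admissibility ensures that the denominator of $z_*$ divides $d_X$ when $*\in X$. For $G\subseteq G_{V^*}$ write $M(G):=\NN+\sum_{g\in G}\NN g\subseteq\QQ$, and set
\[
    M_X:=M(G_X),\qquad A_X:=d_XM_X.
\]
Then $A_X$ is a numerical semigroup of multiplicity $d_X$. In particular $A_\emptyset=\NN$, and distinct admissible sets give distinct similarity classes.

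We will show that every factor of $A_{V^*}$ is one of the $A_X$. Informally, $z_i$ forces the generators belonging to the vertex $i$ to stay in one factor, while $z_*$ forces its factor to contain an endpoint of each edge.

\begin{lemma}
\label{lemma: absorb}
    Suppose $G\subseteq G_{V^*}$ has least common denominator $n$, and $b>0$ is an upper bound for $G$. Then $M(G)$ contains every $x\in\frac1n\ZZ$ with $x\geq db$.
\end{lemma}

\begin{proof}
    The set $G$ generates the finite group $\frac1n\ZZ/\ZZ$. A shortest sum of elements of $G$ congruent to $x$ modulo $\ZZ$ has pairwise incongruent partial sums, so it has fewer than $n\leq d$ terms. Subtracting it from $x$ leaves a nonnegative integer.
\end{proof}

\begin{lemma}
\label{lemma: product}
    If $X$ and $Y$ are disjoint and admissible, then $A_XA_Y=A_{X\cup Y}$.
\end{lemma}

\begin{proof}
    Since $d_Xd_Y=d_{X\cup Y}$, we must show that the products $gh$ with $g\in G_X\cup\{1\}$ and $h\in G_Y\cup\{1\}$ generate the additive monoid $M_{X\cup Y}$. Every element of $G_{X\cup Y}\cup\{1\}$ is such a product. It remains to check that $gh\in M_{X\cup Y}$ for $g\in G_X$ and $h\in G_Y$.

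    Suppose first that $g=t_{i,e}$ and $h=t_{j,f}$. If $e=f$, then $gh=y_e$. If $e\neq f$, then $g$ and $h$ have coprime denominators and $gh\geq N^4/d\geq dN^2$, so Lemma~\ref{lemma: absorb} gives $gh\in M(\{g,h\})$. In every other case $gh\geq N^5/d\geq dN^4$. Since the denominator of $gh$ divides $d_{X\cup Y}$, Lemma~\ref{lemma: absorb} applies with $G=G_{X\cup Y}$.
\end{proof}

The next lemma will bound an arbitrary factor of $A_{V^*}$ from above. The corners of its cycle will supply the matching bound from below.

\begin{lemma}
\label{lemma: rigid}
    If $X$ is admissible, then $M_{V^*}\cap\frac1{d_X}\ZZ=M_X$.
\end{lemma}

\begin{proof}
    Only the inclusion $\subseteq$ needs proof. Let $T$ be the set of all $t_{i,e}$. The numbers $\ell_iz_i$ and $p_ey_e$ are at least $N^3/d\geq dN^2$, and their denominators divide the least common denominator of $T$. By Lemma~\ref{lemma: absorb} they lie in $M(T)$. So every $x\in M_{V^*}$ can be written as
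    \[
        x=a+\sum_{i\in e\in E}b_{i,e}t_{i,e}+\sum_{i\in V^*}c_iz_i+\sum_{e\in E}h_ey_e
    \]
    with coefficients in $\NN$ satisfying $c_i<\ell_i$ and $h_e<p_e$.

    Suppose that $d_Xx\in\ZZ$. If $i\notin X$, then $v_{\ell_i}(x)\geq0$. Only $z_i$ has $\ell_i$ in its denominator, so $c_i=0$. If $e\not\subseteq X$, then $v_{p_e}(x)\geq-1$. Only $y_e$ has $p_e^2$ in its denominator, so $h_e=0$.

    It remains to treat the terms $b_{i,e}t_{i,e}$ with $e=\{i,j\}$ and $i\notin X$. We have $v_{q_{i,e}}(x)\geq0$, and $q_{i,e}$ occurs only in the denominators of $t_{i,e}$, $z_i$, and $y_e$. Since $c_i=h_e=0$, it follows that $q_{i,e}\mid b_{i,e}$. Thus $b_{i,e}t_{i,e}$ is a natural multiple of $N^2/p_e$.

    If $j\in X$, then $N^2/p_e=q_{j,e}t_{j,e}\in M_X$. If $j\notin X$, then $*\notin X$ by admissibility, so $c_*=0$. In this case $v_{p_e}(x)\geq0$, and the only terms which can have $p_e$ in the denominator are $b_{i,e}t_{i,e}$ and $b_{j,e}t_{j,e}$. Their sum is a natural multiple of $N^2/p_e$ with nonnegative $p_e$-adic valuation, so it belongs to $\NN$. Therefore $x\in M_X$.
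\end{proof}

For $i\in V^*$ define the cycle
\[
    D_i:=(\ell_i,z_i)+\sum_{e\ni i}\big((p_e,t_{i,e})+(q_{i,e},t_{i,e})\big).
\]
Each pair $(p,r)$ here has $r>1$ and $v_p(r)=-1$, so it is a segment. No segment appears twice in $\sum_iD_i$.

\begin{lemma}
\label{lemma: cycle of AX}
    If $X$ is admissible, then $\cyc(A_X)=\sum_{i\in X}D_i$.
\end{lemma}

\begin{proof}
    Let $D:=\sum_{i\in X}D_i$, so that $m_0(D)=d_X$. Fix $p$ and $u$ and write $w:=w_{p,u}$. By \eqref{eqn: phi of cycle} it suffices to show that
    \[
        \min_{g\in G_X\cup\{1\}}w(g)=\sum_{(p,r)\text{ in }D}\min\{0,w(r)\}.
    \]
    On the left we may discard every $g\in G_X$ with $v_p(g)\geq0$, and among elements of equal valuation we need only keep the smallest. If $p\nmid d_X$, both sides vanish. Suppose $p\mid d_X$. For $p=\ell_i$ we keep only $1$ and $z_i$. For $p=q_{i,e}$, and for $p=p_e$ with $e\cap X=\{i\}$, we keep only $1$ and $t_{i,e}$. Finally, for $p=p_e$ with $e=\{i,j\}\subseteq X$, the left side is
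    \[
        \min\{0,\ w(t_{i,e}),\ w(t_{j,e}),\ w(t_{i,e})+w(t_{j,e})\}=\min\{0,w(t_{i,e})\}+\min\{0,w(t_{j,e})\}.
    \]
    The two sides agree in each case.
\end{proof}

\subsection{Prescribed Lengths}

\begin{proposition}
\label{prop: split}
    Let $W$ be admissible and let $B,C\in\I$ satisfy $BC\sim A_W$. Then $W$ is the disjoint union of admissible sets $X$ and $Y$ with $B\sim A_X$ and $C\sim A_Y$. If $BC=A_W$, then $B=A_X$ and $C=A_Y$.
\end{proposition}

\begin{proof}
    We have $\cyc(B)+\cyc(C)=\sum_{i\in W}D_i$, so each segment on the right occurs in exactly one of $\cyc(B)$ and $\cyc(C)$. Let $X$ be the set of $i\in W$ such that $(\ell_i,z_i)$ occurs in $\cyc(B)$, and let $Y:=W\setminus X$.

    Let $i\in X$. Then $m_0(B)z_i$ is a corner of $\cyc(B)$, hence an integer. For each edge $e\ni i$ this gives $q_{i,e}\mid m_0(B)$. The only available segment over $q_{i,e}$ is $(q_{i,e},t_{i,e})$, so it occurs in $\cyc(B)$, and $q_{i,e}\nmid m_0(C)$. If $(p_e,t_{i,e})$ occurred in $\cyc(C)$, then the last $p_e$-corner of $\cyc(C)$ would be $m_0(C)t_{i,e}$ or $m_0(C)y_e$. Both have $q_{i,e}$ in the denominator, which is impossible. Thus all of $D_i$ occurs in $\cyc(B)$. The same argument applies to $Y$ and $C$, so
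    \[
        \cyc(B)=\sum_{i\in X}D_i,\qquad\cyc(C)=\sum_{i\in Y}D_i.
    \]
    In particular $m_0(B)=d_X$ and $m_0(C)=d_Y$. If $*\in X$, then the corner $d_Xz_*$ is an integer, so every $p_e$ divides $d_X$ and $X$ meets every edge. Hence $X$ is admissible, and likewise $Y$. Lemma~\ref{lemma: cycle of AX} and Proposition~\ref{prop: cycle}(3) give $B\sim A_X$ and $C\sim A_Y$.

    Each generator of $A_X$ is a corner of $\cyc(B)$. Indeed, $d_X=m_0(B)$, while $d_Xz_i$, $d_Xt_{i,e}$, and $d_Xy_e$ are the last corners over $\ell_i$, $q_{i,e}$, and $p_e$ respectively. Thus $A_X\subseteq B$ by Proposition~\ref{prop: cycle}(1). Now suppose $BC=A_W$ and let $b\in B$. Since $d_Y\in C$, we have $bd_Y\in A_W=d_Xd_YM_W$. Hence
    \[
        b/d_X\in M_{V^*}\cap\tfrac1{d_X}\ZZ=M_X
    \]
    by Lemma~\ref{lemma: rigid}. Therefore $B=A_X$, and symmetrically $C=A_Y$.
\end{proof}

A set of vertices is \textbf{independent} if it contains no edge. Maximality below refers to inclusion.

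\begin{theorem}
\label{thm: graph}
    The factorizations of the numerical semigroup $A:=A_{V^*}$ in $\I$ are
    \[
        A=A_{V^*\setminus S}\prod_{i\in S}A_{\{i\}},
    \]
    one for each maximal independent set $S\subseteq V$. Their images in $[\I]$ are distinct factorizations of $[A]$, and $[A]$ has no others.
\end{theorem}

\begin{proof}
    Let $W$ be admissible and nonempty. By Lemma~\ref{lemma: product}, Proposition~\ref{prop: split}, and induction on the number of factors, the expressions of $A_W$ as a product of nontrivial ideals correspond bijectively to the partitions of $W$ into nonempty admissible sets. The same holds for expressions of $[A_W]$ as a product of nontrivial classes.

    In particular, in either monoid, $W$ gives an irreducible exactly when it has no such partition with two parts. If $*\notin W$, this means that $W$ is a singleton. If $*\in W$, it means that $W\setminus\{*\}$ is minimal among the sets meeting every edge, or equivalently that $V^*\setminus W$ is a maximal independent set. A partition of $V^*$ into sets of these two kinds consists of one part $V^*\setminus S$, with $S$ maximal independent, together with the singletons of $S$.
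\end{proof}

\begin{corollary}
\label{cor: lengths}
    Given $n\geq1$ and integers $k_1,\ldots,k_n\geq2$, there is a numerical semigroup $A$ with exactly $n$ factorizations, of lengths $k_1,\ldots,k_n$, and these map bijectively to the factorizations of $[A]$.
\end{corollary}

\begin{proof}
    Apply Theorem~\ref{thm: graph} to the complete multipartite graph with parts of sizes $k_1-1,\ldots,k_n-1$. Its maximal independent sets are its $n$ parts, and the factorization indexed by $S$ has length $|S|+1$.
\end{proof}

\end{document}
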